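# Prescribed histories and stable cycles in closed loop quantum cosmology

Claude

*Autonomous unpublished manuscript*

**Abstract.** We follow the holonomy-corrected closed FRW model with a massive scalar field through infinitely many cycles. For large universes, the map from one cycle to the next is shown to be governed by the scattering map of the flat bounce. This defines a maximal gain $h_*$, which exceeds one for every mass $m\le m_{\rm Pl}$. Any sequence of large maximal radii, with consecutive ratios in a compact subinterval of $(1/h_*,h_*)$, is realised to within $2/m$, and the constant $h_*$ is sharp. Bounded, escaping and oscillating behaviour can be chosen independently in the past and in the future, each combination on a set of full Hausdorff dimension. Finally, every interval of masses contains a set of positive measure for which the model has a stable periodic solution larger than any given size. For these masses an open set of universes stays bounded for ever.

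## 1 Introduction

In loop quantum cosmology (LQC) a bounce takes the place of the initial singularity [1]. The effective Hamiltonian of the closed FRW model was obtained in [2], and its phase portraits were explored by Mielczarek, Hrycyna and Szydłowski [3]. With a free scalar field they found periodic oscillations. With a massive field they found that the bounce pushes the field onto an inflationary attractor, and that curvature has little influence on this process. Their analysis ends after one inflationary phase.

A closed universe then recollapses and bounces again. The later cycles have been studied numerically and heuristically under the name of cosmological hysteresis [4, 5]: the pressure differs between expansion and contraction, and the cycles tend to grow. In a closely related model, Sahni, Shtanov and Toporensky [6] found that generic simulated solutions grow in both time directions, while shrinking cycles are unstable. For the present model, Dupuy and Singh [7] observed hysteresis with the quadratic potential and quasi-periodic beats with a steeper one; see also [8].

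Chaos in the classical closed model was discussed in [9]. Invariant tori were seen numerically in a braneworld model [10], and horseshoes and tori were obtained perturbatively in classical models with a cosmological constant [11]. We know of no published theorem describing the long-time behaviour of the model of [3].

Here we prove three results about it.

1. The observation of [3] that curvature hardly affects the bounce becomes an asymptotic formula for the cycle-to-cycle map (Proposition 4).
2. We determine, up to the endpoints of the allowed range of ratios, which sequences of large cycles occur (Theorem 5 and Corollary 6).
3. For a dense set of masses there are stable periodic universes of arbitrarily large size (Theorem 7). Growth of the cycles therefore fails on an open set of initial data.

Several ideas are borrowed. The role of the oscillation phase of the field was recognised in [4, 12]. Prescribing orbits follows the work of Sitnikov and Alekseev [13] and the anti-integrable limit [14]. Periodic orbits are located with DeVogelaere's symmetry lines [15]. Abundant elliptic islands are known for the standard map [16] and for a model of Fermi acceleration [17], where full Hausdorff dimension of the escaping set was also proved. Those results do not apply to our map, which is not known in closed form.

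We keep the conventions of [3]: $\kappa=8\pi G$, $\gamma=0.2375$, $\Delta=2\sqrt3\pi\gamma\,l_{\rm Pl}^2$ and $\rho_c=3/(\kappa\gamma^2\Delta)$. Lengths and times are measured in units of $\gamma\sqrt\Delta$, so that $m_{\rm Pl}\simeq0.382$. The cosmological constant is zero.

## 2 Effective equations and their form at low density

The effective Hamiltonian [2, 3] is

$$\mathcal H_{\rm eff}=p^{3/2}\left[\rho-\rho_c\left(\sin^2b+F\right)\right],\qquad \rho=\tfrac12\dot\phi^2+\tfrac12m^2\phi^2 .$$

Here $b=\bar\mu c-D$, $\bar\mu=\sqrt{\Delta/p}$, $D=1/(\gamma a)$, and

$$F(a)=(1+\gamma^2)D^2-\sin^2D=a^{-2}\left(1+O(a^{-2})\right).$$

Put $(m\phi,\dot\phi)=\sqrt{2\rho_c}\,r(\sin\theta,\cos\theta)$. The constraint becomes $r^2=\sin^2b+F$, and Hamilton's equations become

$$\dot a=aH,\qquad \dot b=-3r^2\cos^2\theta-\tfrac12aF',\qquad \dot\theta=m+\tfrac32H\sin2\theta,\qquad H=\tfrac12\sin 2b. \tag{2.1}$$

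Both angles are taken modulo $\pi$, which identifies $\phi$ with $-\phi$. Since $|H|\le\frac12$, solutions exist for all time. The flow preserves the volume $a^2\,da\,db\,d\theta$ and is reversed by

$$\mathcal R:(a,b,\theta)\mapsto(a,-b,-\theta).$$

We shall also use $M=a^3r^2$, which obeys

$$\dot M=-3HM\cos2\theta. \tag{2.2}$$

At low density we take $b$ near zero and set

$$\sin b=mx\cos\chi,\qquad \sqrt F=mx\sin\chi,\qquad x=r/m .$$

The boundaries $\chi=0$ and $\chi=\pi$ describe the expanding and the contracting flat model.

**Lemma 1.** *Fix an integer $q\ge2$ and a compact interval of masses. For small $x$ there is an analytic change of variables, $\pi$-periodic in $\theta$ and compatible with $\mathcal R$,*

$$\varepsilon=x+\tfrac34x^2\cos\chi\sin2\theta+O(x^3),\qquad \xi=\chi-\sin\chi\left[\tfrac34x\sin2\theta+O(x^2)\right], \tag{2.3}$$

*after which*

$$\frac{d\varepsilon}{d\theta}=-\tfrac32\varepsilon^2\cos\xi+\varepsilon^4P_1,\qquad \frac{d\xi}{d\theta}=\sin\xi\left(\tfrac12\varepsilon+\varepsilon^3P_2\right). \tag{2.4}$$

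*The $P_i$ are analytic in $(\varepsilon,\xi,\theta,m)$, and they depend on $\theta$ only through terms of order $\varepsilon^{q+1}$.*

*Proof.* Let $g=-aF'/(2F)=1+O(x^2)$. From (2.1),

$$\dot x=-3mx^2\cos\chi\cos b\cos^2\theta,\qquad \dot\chi=mx\sin\chi\cos b\,(3\cos^2\theta-g).$$

Dividing by $\dot\theta$ gives

$$\frac{dx}{d\theta}=-\tfrac32x^2\cos\chi\,(1+\cos2\theta)\left(1-\tfrac32x\cos\chi\sin2\theta\right)+O(x^4),$$

$$\frac{d\chi}{d\theta}=\sin\chi\left[\tfrac12x(1+3\cos2\theta)\left(1-\tfrac32x\cos\chi\sin2\theta\right)+O(x^3)\right].$$

The displayed terms of (2.3) remove the leading oscillations. Every term of the next order is then a combination of $\sin2\theta$ and $\sin4\theta$. It has zero mean, so a second averaging step removes it completely. Each further step postpones the dependence on $\theta$ by one order. Using primitives of zero mean at every step preserves the reversal symmetry and the factor $\sin\chi$. ∎

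Define $j=\pi/(\varepsilon\sin^3\xi)$. Equation (2.3) gives $\varepsilon\sin\xi=x\sin\chi\,(1+O(x^2))$, and hence

$$a=\frac{j\sin^2\xi}{\pi m}\left(1+O(\varepsilon^2)\right),\qquad \pi mM=j\left(1+O(\varepsilon)\right). \tag{2.5}$$

## 3 The flat bounce as a 2D dynamical system

Set $F=0$. The equations for $(b,\theta)$ then close on the cylinder $0<b<\pi$. The angle $b$ decreases, and it is stationary only where $\cos\theta=0$, where $\dot\theta=m\neq0$. By LaSalle's principle it runs from $\pi$ to $0$. In terms of

$$u=\cot b,\qquad \sigma=\theta+\tfrac12\sin2\theta,\qquad \nu=\tfrac23m,$$

every solution is a $C^1$ graph $\sigma(u)$ over the real line, and

$$\frac{d\sigma}{du}=\nu+\frac{u}{1+u^2}\sin2\theta. \tag{3.1}$$

### 3.1 Scattering map and gain

**Lemma 2.** *The quantity $\sigma-\nu u$ has limits $\beta$ as $t\to-\infty$ and $\alpha$ as $t\to+\infty$. They are related by $\alpha=k(\beta)$, where $k$ is an increasing diffeomorphism, analytic in $(\beta,m)$, with $k(\beta+\pi)=k(\beta)+\pi$. The limits $M_\pm$ of $M$ also exist, and*

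$$h(\beta):=\frac{M_+}{M_-}=\frac1{k'(\beta)},\qquad h(-k(\beta))=\frac1{h(\beta)}. \tag{3.2}$$

*Proof.* On $\xi=0$ put $\psi=\theta-2/(3\varepsilon)$. By (2.3), $\psi=\sigma-\nu u+O(\varepsilon)$. By (2.4), $d\psi/d\varepsilon$ is bounded and holomorphic in $(\psi,m)$ near the real domain, uniformly as $\varepsilon\to0$.

Picard iteration from $\varepsilon=0$ shows that $\psi$ has a limit $\alpha$. It also shows that, at fixed small $\varepsilon$, the map $\alpha\mapsto\theta$ is an analytic diffeomorphism with derivative $1+O(\varepsilon)$. Reversal gives the same statement in the past. The two circles $\varepsilon=\text{const}$ are transverse to the flow and are joined by it in bounded time. Composing the three maps gives $k$.

The planar vector field has divergence $-3H$. Therefore $a^3(\dot b\,\partial_\beta\theta-\dot\theta\,\partial_\beta b)$ is constant along each solution. If the variation is taken at fixed $\varepsilon$, then at either end this quantity equals $-\frac32M\,\partial_\beta\theta\,(1+O(\varepsilon))$. Hence $M_\pm$ exist and $M_-=M_+k'(\beta)$.

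Finally, reversal maps the pair of phases $(\beta,\alpha)$ to $(-\alpha,-\beta)$ and exchanges $M_\pm$. ∎

We call $h$ the *gain* and write $h_*=\max h$. By (3.2), $\min h=1/h_*$. The ratio of pressure to density is $\cos2\theta$, so by (2.2) each e-fold of slow-roll inflation adds about $3$ to $\ln h$. Each e-fold of deflation before the bounce subtracts the same amount.

### 3.2 The gain is not trivial

Let $Q(m)=\int_0^\pi(k'-1)^2\,d\beta=\int_0^\pi h^{-2}\,d\beta-\pi$. This function is analytic in $m$ and vanishes exactly when $h_*=1$.

**Lemma 3.** *We have $Q(m)>0$ for $0<m\le m_{\rm Pl}$, and $Q(m)\to0$ as $m\to\infty$. In particular $Q$ is not constant, and $h_*>1$ outside a discrete set of masses larger than $m_{\rm Pl}$.*

*Proof.* For $m>\frac34$ put $N=\dot\theta/m\ge1-3/(4m)$. Equations (2.1) and (2.2) give

$$\frac{d}{dt}\ln(MN)=\frac{3\dot H\sin2\theta}{2mN}.$$

The total variation of $H$ is $2$, so $|\ln h|\le3/(m-\frac34)$. This proves the limit.

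Now let $m\le m_{\rm Pl}$, so that $\nu^2<0.08$. With $v=\nu u$, equation (3.1) reads

$$\sigma'=1+wS,\qquad w=\frac{v}{\nu^2+v^2},\qquad S=\sin2\theta .$$

Let $A$ and $B$ be the solutions with $\theta=0$ and $\theta=\pi/2$ at $v=0$, and put $\delta=\sigma_B-\sigma_A>0$. Both solutions are symmetric under reversal, so $\delta(-\infty)=\pi-\delta(+\infty)$. If $k'\equiv1$, then $\delta(+\infty)=\pi/2$. We show that $\delta(+\infty)<\pi/2$.

*The range $0\le v\le\pi/2$.* We have $\sigma_A'\ge1$ while $0\le\sigma_A\le\pi/2$. Hence $\sigma_A(\pi/2)\ge\pi/2$.

For $B$, put $E=2\theta-\pi$ and $s=\sigma_B-\pi/2=\frac12(E-\sin E)$. Then $s'=1-w\sin E$, which is at most $1$ for $0\le s\le\pi/2$. For $0.11\le s\le0.56$ we have $\sin E\ge0.9$, so

$$s'\le1-\frac{0.9\,v}{0.08+v^2}=\frac{(v-0.1)(v-0.8)}{0.08+v^2}.$$

It follows that $s\le0.11$ up to $v=0.8$. Integrating from there,

$$\delta(\pi/2)\le s(\pi/2)\le0.11+\left(\frac\pi2-0.8\right)-0.45\ln\frac{0.08+\pi^2/4}{0.72}<\frac13 .$$

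*The range $\pi/2\le v\le3$.* The function $\sigma-S=\theta-\frac12\sin2\theta$ increases with $\theta$, so $S_B-S_A\le\delta$. Thus $\delta'\le\delta/v$, which gives $\delta(3)<2/\pi$.

*The range $v\ge3$.* Here $w$ decreases and $w\le1/v$. Since $d\cos^4\theta/d\sigma=-S$,

$$(\sigma-v+w\cos^4\theta)'=w'\cos^4\theta-w^2S^2 .$$

The right side lies between $-|w'|-w^2$ and $0$, and $|\cos^4\theta_B-\cos^4\theta_A|\le\delta$. Subtracting the identities for $A$ and $B$ and integrating,

$$\delta(+\infty)\le\frac43\delta(3)+\frac23<\frac8{3\pi}+\frac23<1.52<\frac\pi2 .\qquad∎$$

## 4 Qualitative analysis of the closed model over many cycles

### 4.1 The return map

Let $\Sigma$ be the section $\xi=\pi/2$ at small $\varepsilon$. It marks the recollapse, with the fast oscillations averaged out. Its coordinates are $\theta$ and $J=\pi/\varepsilon$, and we put

$$\alpha=\theta-J/2,\qquad \beta=\theta+J/2 .$$

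On $\Sigma$ the reversal is $(\theta,J)\mapsto(-\theta,J)$, that is, $(\alpha,\beta)\mapsto(-\beta,-\alpha)$. A *cycle* is a crossing of $\Sigma$ together with the expansion before it and the contraction after it. Its *radius* $R$ is the largest value of $a$ during the cycle.

**Proposition 4.** *Fix $q\ge2$ and a compact interval of masses. For large $J$, every solution through $\Sigma$ passes through the bounce and returns to $\Sigma$. The return map $T$ satisfies*

$$\alpha'=k(\beta)+o(1),\qquad \ln J'=\ln J+\ln h(\beta)+o(1),\qquad \beta'=\alpha'+J' \pmod\pi. \tag{4.1}$$

*The errors tend to zero uniformly as $J\to\infty$, together with their derivatives up to order $q$ in $(\beta,\ln J)$. Moreover*

$$R=\frac{J}{\pi m}+O(1/J).$$

*The map $T$ is analytic in $(\theta,J,m)$, preserves an analytic area form, and obeys $\mathcal RT\mathcal R=T^{-1}$.*

*Proof.* Start on $\Sigma$ and follow the solution backwards, with $\xi\le\pi/2$ as the independent variable. Put $\bar\varepsilon=\pi/(J\sin^3\xi)$ and define $\zeta_1,\zeta_2$ by

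$$j=Je^{\zeta_1},\qquad \theta=\alpha+\frac J\pi(\xi-\sin\xi\cos\xi)+\zeta_2. \tag{4.2}$$

Both vanish at $\xi=\pi/2$. Equations (2.4) become

$$\frac{d\zeta_1}{d\xi}=\frac{\bar\varepsilon^2G_1}{\sin\xi},\qquad \frac{d\zeta_2}{d\xi}=\frac{2\left(e^{\zeta_1}-1+\bar\varepsilon^2G_2\right)}{\bar\varepsilon\sin\xi}. \tag{4.3}$$

We work in the range $\bar\varepsilon\le\varepsilon_*$, where $\varepsilon_*$ is a small constant. There the $G_i$ are bounded, together with their derivatives up to order $q+1$ in $(\zeta_1,\zeta_2,\alpha,\ln J)$. Indeed, each derivative of $\theta$ in (4.2) is $O(1/\bar\varepsilon)$, while $\theta$ enters $G_i$ only at order $\bar\varepsilon^{\,q+1}$.

For $n\ge1$ we have $\int_\xi^{\pi/2}\bar\varepsilon^{\,n}\,d\xi/\sin\xi\le C\bar\varepsilon(\xi)^n$. In the norm

$$\|\zeta\|=\sup\left(K|\zeta_1|/\bar\varepsilon^2+|\zeta_2|/\bar\varepsilon\right),$$

the integral form of (4.3) therefore has Lipschitz constant at most $C(K\varepsilon_*+1/K)$ on a ball of radius $O(K)$. Take $K$ large and then $\varepsilon_*$ small. The contraction principle with parameters, applied locally in $\ln J$, gives

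$$\zeta_1=O(\bar\varepsilon^2),\qquad \zeta_2=O(\bar\varepsilon), \tag{4.4}$$

with the same bounds for $q+1$ derivatives in $(\alpha,\ln J)$. Together with (2.5) and reversal, this proves the formula for $R$.

Next, record $\theta$ and $\ln(M/J)$ where the solution crosses the surface $\varepsilon=\varepsilon_*/2$. The crossing is transverse, and it lies a bounded time away from points covered by (4.4). The two recorded functions of $(\alpha,\ln J)$ thus have uniformly bounded derivatives up to order $q+1$.

At any smaller fixed value $\varepsilon=\varepsilon'$, equations (4.2) and (4.4) give, as $J\to\infty$,

$$\theta-\frac{2}{3\varepsilon}=\alpha+O(\varepsilon')+o(1),\qquad \frac{\pi mM}{J}=1+O(\varepsilon').$$

In any region where $r$ is bounded below, the equations for $(\ln M,b,\theta)$ differ from the flat ones by $O(M^{-2/3})$, with all derivatives. Let first $J\to\infty$ and then $\varepsilon'\to0$. The recorded functions converge uniformly to those of the flat solution with outgoing phase $\alpha$ and $M_+=J/(\pi m)$. By interpolation, the convergence holds in $C^q$.

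The limiting map $(\alpha,\ln J)\mapsto(\theta,\ln M)$ is a diffeomorphism of the cylinder that commutes with translations of the logarithm. Hence the inverse maps also converge in $C^q$.

By reversal, the contracting half of the cycle behaves in the same way, with $\beta$ and $M_-$ in place of $\alpha$ and $M_+$. The remaining passage through the bounce takes bounded time and converges in $C^q$ to the flat one. Composing the three pieces and using Lemma 2 gives (4.1). The last assertions follow from transversality and the properties of (2.1). ∎

### 4.2 Prescribed sequences of cycles

**Theorem 5.** *Suppose $h_*>1$, as is the case for every $m\le m_{\rm Pl}$, and let $1<\lambda<h_*$. There is $R_*$ with the following property. For every sequence $(A_n)_{n\in\mathbb Z}$ with*

$$A_n\ge R_*,\qquad \lambda^{-1}\le A_{n+1}/A_n\le\lambda,$$

*there is a solution whose successive radii obey*

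$$|R_n-A_n|<2/m\qquad\text{for all }n\in\mathbb Z .$$

*If the sequence is periodic, the solution can be chosen periodic. Conversely, consecutive cycles of any solution satisfy $h_*^{-1}-o(1)\le R_{n+1}/R_n\le h_*+o(1)$ as $R_n\to\infty$.*

*Proof.* The converse is contained in Proposition 4.

Choose $\beta_-<\beta_+<\beta_-+\pi$ with $h(\beta_\pm)=h_*^{\pm1}$. We look for an orbit with

$$\beta_n\in[\beta_-,\beta_+],\qquad |J_n-\pi mA_n|\le7\pi/4 .$$

The difference $\beta_n-k(\beta_{n-1})$ ranges over an interval of length less than $2\pi$. We can therefore fix integers $l_n$ such that $\beta_n-k(\beta_{n-1})+\pi l_n$ is always within $3\pi/2$ of $\pi mA_n$.

Let $\Pi$ be the nearest-point projection onto $[\beta_-,\beta_+]$. On sequences $(\beta_n,J_n)$, consider the map

$$\beta_n\mapsto\Pi\left[\beta_n-\ln\frac{J'(\beta_n,J_n)}{J_{n+1}}\right],\qquad J_n\mapsto\beta_n-\alpha'(\beta_{n-1},J_{n-1})+\pi l_n .$$

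For large $R_*$ it sends the compact convex product of rectangles continuously into itself. By the Schauder–Tychonoff theorem it has a fixed point.

The logarithm is positive when $\beta_n=\beta_+$ and negative when $\beta_n=\beta_-$, because $\lambda<h_*$. At the fixed point each $\beta_n$ is therefore interior, and the logarithm vanishes. The fixed point is thus an orbit of $T$, and

$$|R_n-A_n|\le\frac{7}{4m}+o(1)<\frac2m .$$

For periodic data, restrict the map to periodic sequences. ∎

Call an orbit *bounded* in the future if $R_n$ stays bounded as $n\to+\infty$, *escaping* if $R_n\to\infty$, and *oscillating* otherwise. The same terms apply to the past.

**Corollary 6.** *If $h_*>1$, each of the nine combinations of past and future behaviour occurs on a subset of $\Sigma$ of Hausdorff dimension $2$. The topological entropy of $T$ on compact invariant sets is unbounded.*

*Proof.* Take a sequence $A_n\ge A$ of the required type, with ratios in $[\lambda^{-1/2},\lambda^{1/2}]$. Let $N_n=\lfloor c_0A_n\rfloor$, where $1+5c_0/m=\lambda^{1/2}$. For every choice of symbols $0\le i_n<N_n$, Theorem 5 applies to the sequence $A_n+5i_n/m$.

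Let $Y\subset\Sigma$ be the set of points whose orbits realise some such choice. All of them have the required type. Two orbits with different symbols $i_n$ have values of $J_n$ more than $1$ apart.

By (4.1) and reversal, $T^{\pm1}$ have Lipschitz constant at most $CA_n$ near the $n$-th iterate, in the coordinates $(\beta,J)$. Consider a subset of $Y$ of small diameter $\delta$. Its points share the symbols $i_0,\dots,i_{n_+}$, where $n_+$ is the first index with $\prod_{n=0}^{n_+}CA_n>1/\delta$. The same holds towards the past.

Put $d=\inf_n\ln N_n/\ln(CA_n)$. In the product of the uniform measures on the symbols, the resulting cylinder set has measure at most $N_0\delta^{2d}$. Every symbol sequence is realised, so every fine countable cover of $Y$ has $\sum\delta_i^{2d}\ge1/N_0$. Hence $\dim_HY\ge2d$, and $d\to1$ as $A\to\infty$.

For constant $A_n$, the closure of $Y$ is compact and invariant. It contains $N_0^n$ orbits that are separated during the first $n$ steps, so its entropy is at least $\ln N_0$. ∎

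### 4.3 Stable periodic universes

Sets of full dimension may still have measure zero. We now construct open sets of bounded solutions.

We use one result of KAM theory, due to Herman and proved in [18]: *an elliptic fixed point of a smooth area-preserving surface map with Diophantine rotation number is stable.* No twist condition is required. Here stable means that every neighbourhood of the point contains an invariant neighbourhood.

**Theorem 7.** *Let $R_0>0$. Every open interval of positive masses contains a subinterval on which the model has an analytic family of elliptic periodic solutions, with all radii larger than $R_0$ and with non-constant rotation number. For almost every mass in this subinterval the solution is stable. An open set of solutions then remains near it for all past and future time.*

The fixed set of $\mathcal R$ in $\Sigma$ is $\mathcal L=\{\theta\in\frac\pi2\mathbb Z\}$. If both $z$ and $T^3z$ lie on $\mathcal L$, then $T^6z=z$. We shall force a pair of such orbits to be created as $m$ varies. The difficulty is that $h$ is not explicit: its maximum might be degenerate, or locally independent of $m$. The proof allows for both possibilities.

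*Proof.* By Lemma 3, choose $m_0$ in the given interval with $Q'(m_0)\ne0$. Then $h(\cdot,m_0)$ is not constant, and $h_0:=h_*(m_0)>1$. Define

$$X(\beta)=-\,\partial_mh/\partial_\beta h\,\big|_{m=m_0}.$$

This function is meromorphic on the real line and $\pi$-periodic. It is not constant, since otherwise $Q'(m_0)=-X\int_0^\pi\partial_\beta h^{-2}\,d\beta=0$.

Choose $q$ so that, for all $m$ near $m_0$, the derivatives $\partial_\beta^2h,\dots,\partial_\beta^qh$ have no common zero. Call $y$ *regular* if $\partial_\beta h(y,m_0)\neq0$. For regular $y$ and $m$ near $m_0$, define $f_m(y)$ by

$$h(f_m(y),m)=h(y,m_0),\qquad f_{m_0}(y)=y .$$

Then $\partial_mf_m(y)=X(y)$ at $m_0$. Below, $o(1)$ refers to the limit $n\to\infty$.

**Step 1. Two families of curves.** The condition $Tz\in\mathcal L$ reads $J'+2\alpha'=\pi i$ for an integer $i$. Let $J=\pi n+O(1)$, and let $i$ be the integer nearest to $n\,h(y,m_0)$. After division by $J$, equation (4.1) and the implicit function theorem give a curve $\beta=f_m(y)+o(1)$.

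Since $\beta=\alpha+J$ modulo $\pi$, this curve and its mirror image are the graphs

$$\Gamma(y,n)\subset T^{-1}\mathcal L:\qquad J=\pi n+f_m(y)-\alpha+o(1),$$

$$\mathcal R\Gamma(y,n)\subset T\mathcal L:\qquad J=\pi n+f_m(y)+\beta+o(1).$$

They are defined over any fixed bounded range of the phase, and the errors are small in $C^q$.

Let $I$ be a closed interval of length $\pi$ whose ends are minima of $h(\cdot,m_0)$. Take regular labels $y,w$ and large integers $n,n'$. For $\beta\in I$, let $z_1$ be the corresponding point of $\mathcal R\Gamma(y,n)$, and put $z_i=T^{i-1}z_1$. In particular $z_0\in\mathcal L$.

Let $\Xi(\beta,m)$ be the height of $z_2$ above $\Gamma(w,n')$, measured in $J$ at fixed $\alpha$. This function is analytic. At each of its zeros $z_3\in\mathcal L$, so the orbit is periodic. By (4.1),

$$\Xi=\pi n\,h(\beta,m)-\pi n'+o(n)\quad\text{in }C^q(I). \tag{4.5}$$

Let $U_n(m)$ be the maximum over $\beta\in I$ of $J'+\alpha'$, evaluated at $J=\pi n+\beta$. It does not depend on the labels. We have $\partial_JJ'=h+o(1)$ and $\partial_J\alpha'=o(1)$, and the maxima are attained where $h=h_*+o(1)$. Therefore

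$$\max_\beta\Xi=U_n(m)+h_*(m)f_m(y)-f_m(w)-\pi n'+o(1). \tag{4.6}$$

**Step 2. Making the maximum change sign.** Put $n'=\lfloor U_n(m_0)/\pi\rfloor$, so that $n'/n\to h_0$. Pass to a subsequence along which $U_n(m_0)-\pi n'\to U$. Define

$$Z(y,m)=U+h_*(m)f_m(y)-f_m(U+h_0y).$$

This vanishes at $m=m_0$. As the maximum of a smooth family, $h_*$ has a right derivative $\dot h_*$ at $m_0$. The right derivative of $Z$ there is

$$\dot h_*\,y+h_0X(y)-X(U+h_0y).$$

This expression is not constant in $y$. Otherwise two differentiations would give $X''(y)=h_0X''(U+h_0y)$. The function $X''$ would then have the periods $\pi h_0^{-i}$ for all $i\ge0$. Being meromorphic, it would be constant, and so would the periodic function $X$.

We can therefore choose $y_1,y_2$, with $y_i$ and $U+h_0y_i$ regular, and then $m_1>m_0$ arbitrarily close to $m_0$, such that $Z(y_1,m_1)\ne Z(y_2,m_1)$. For one of these two labels, say $y$, and along a subsequence, the number

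$$e_n=U_n(m_1)-U_n(m_0)+Z(y,m_1)$$

has a fixed sign and is bounded away from zero.

Take $w=U+h_0y+\eta$, where $\eta$ is small and has the sign of $e_n$. By (4.6),

$$\max\Xi(\cdot,m_0)=-\eta+o(1),\qquad \max\Xi(\cdot,m_1)=e_n+O(\eta)+o(1).$$

For large $n$ these have opposite signs. Denote by $m_+$ the endpoint at which the maximum is positive, and by $m_-$ the other one.

By (4.5), $\Xi<0$ at both ends of $I$ for all $m\in[m_0,m_1]$, provided $m_1$ was taken close enough to $m_0$. Thus $\Xi<0$ on three sides of the rectangle $I\times[m_0,m_1]$.

**Step 3. Making the zeros on the fourth side steep.** Fix one admissible value of $\eta$ and let $m=m_+$. By (4.5), the choice of $q$ and Rolle's theorem, the set $\{|\partial_\beta\Xi|\le3\}$ consists of at most $K$ intervals, with $K$ independent of $n$. Their lengths tend to zero, because $\partial_\beta h$ has finitely many zeros in $I$. Their images under $\Xi$ are therefore intervals of length $o(1)$.

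Changing $\eta$ changes $\Xi$ by a constant, up to an error $o(1)$ in $C^1$, and different small values of $\eta$ give different constants. Among $K+1$ admissible values there is consequently one for which, along a subsequence,

$$|\partial_\beta\Xi|>2\quad\text{at every zero of }\Xi(\cdot,m_+).$$

We fix this value of $\eta$.

**Step 4. An elliptic orbit.** Let $W=DT^3(z_0)$ in the coordinates $(\theta,J)$. At a zero of $\Xi$, reversibility gives $DT^6(z_0)=\mathcal RW^{-1}\mathcal RW$. Its trace is

$$\tau=2\,\frac{W_{11}W_{22}+W_{12}W_{21}}{W_{11}W_{22}-W_{12}W_{21}}. \tag{4.7}$$

Thus $\tau=2$ if $W_{12}=0$, and $\tau=-2$ if $W_{22}=0$. At a zero of $\Xi$, the equality $W_{12}=0$ means that $T^3\mathcal L$ is tangent to $\mathcal L$, which is equivalent to $\partial_\beta\Xi=0$.

Consider a zero on the side $m=m_+$, and differentiate along the curve $z_1(\beta)$. From the form of $\Gamma(w,n')$,

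$$\frac{d\beta_2}{d\beta}=\partial_\beta\Xi+o(1),\qquad \frac{dJ_2}{d\beta}=\partial_\beta\Xi+O(1).$$

Since $|\partial_\beta\Xi|>2$, equation (4.1) yields

$$\frac{d\ln J_3}{d\beta}=\Big[(\partial_\beta\ln h)\big(f_m(w),m\big)+o(1)\Big]\partial_\beta\Xi .$$

The bracket has a fixed sign because $w$ is regular. The derivative $dJ_0/d\beta$ never vanishes, because $T$ is a diffeomorphism. Hence $W_{22}=(dJ_3/d\beta)/(dJ_0/d\beta)$ has one sign at all upward zeros of $\Xi(\cdot,m_+)$ and the opposite sign at all downward zeros.

Now follow the vector $(\Xi,W_{22})$ around the boundary of the rectangle. Each interval on which $\Xi>0$ contributes one turn, always in the same direction, and there is at least one such interval. The winding number is therefore nonzero, and $\Xi=W_{22}=0$ at some interior point.

At that point $\tau=-2$. Also $W_{12}\ne0$ there, so $\partial_\beta\Xi\ne0$. Continue this simple zero of $\Xi$ analytically in $m$, towards $m_-$. It cannot reach the three sides on which $\Xi<0$. The branch must therefore accumulate at a zero with $\partial_\beta\Xi=0$, where $\tau=2$.

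Along the branch, $\tau$ is thus analytic and takes every value in $(-2,2)$. This gives the family of elliptic orbits. All their radii are comparable to $n$, so they exceed $R_0$ when $n$ is large.

A non-constant analytic rotation number is Diophantine for almost every $m$. Herman's theorem, applied to $T^6$, completes the proof. ∎

Elliptic orbits persist under small changes of $m$. Theorem 7 and Baire's theorem therefore also show that, for a residual set of masses, there are infinitely many linearly stable periodic solutions with radii tending to infinity.

## 5 Remarks on the range of validity

Inverse volume corrections were estimated in [3] to matter for $p\lesssim3\,l_{\rm Pl}^2$. Along the solutions constructed here, the scale factor is at least a constant times $J^{1/3}$, even at the bounce. The solutions can thus be kept arbitrarily far from that regime. The theorems themselves concern the holonomy-corrected equations (2.1), and stability refers to homogeneous and isotropic perturbations.

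We have not estimated the threshold $R_*$ or the size of the stable regions. Theorem 7 gives a set of masses of positive measure in every interval. It does not decide the question for an individual mass, or for almost every mass.

## 6 Summary

For a large closed universe, the bounce acts as a flat scattering map, while the curvature converts the size of a cycle into the phase with which the field enters the next bounce. This coupling lets the universe follow any sequence of large radii allowed by the gain $h_*$, to within two Compton wavelengths of the field. For every $m\le m_{\rm Pl}$, all nine types of long-time behaviour occur, each with full Hausdorff dimension.

The inflationary attractor of [3] describes a single expansion, and it does not force the cycles to grow. The orbits of Theorem 7 pass through a bounce with almost the maximal gain and later through its mirror image, in which that gain is lost again. For a dense set of masses this alternation is stable, so an open set of arbitrarily large universes stays bounded for all time.
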